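\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\sig}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{A short proof of uniqueness in an inverse problem\\ for the porous medium equation\\ with absorption and partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C\^arstea, Ghosh, and Uhlmann that boundary measurements over a finite time determine the three coefficients of the equation $\epsilon\pr_t u-\nabla\cdot(\gamma\nabla u^m)+\lambda u^q=0$ in dimension $n\geq2$, and of its partial data counterpart. The response to a large step input gives the integrals of non-integer powers of $\gamma$-harmonic functions, and the binomial series turns these into moments of all orders. No complex geometrical optics solutions are used, nor is any uniqueness theorem for the Calder\'on problem or its linearization. The proof covers a larger range of $q$ and, for partial data, any known smooth $\gamma$.
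\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$ and a bounded connected open set $\dom\subset\R^n$, $n\geq2$, with smooth boundary. Write $Q_T=(0,T)\times\dom$ and $S_T=(0,T)\times\pr\dom$. This paper concerns the problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}\epsilon(x)\pr_t u-\nabla\cdot(\gamma(x)\nabla u^m)+\lambda(x)u^q=0\quad\text{in }Q_T,\\[5pt]
u|_{t=0}=0,\quad u|_{S_T}=\phi,\quad u\geq0,\end{array}\right.
\end{equation}
where $\epsilon,\gamma,\lambda\in C^\infty(\overline\dom)$, with $\epsilon,\gamma>0$ and $\lambda\geq0$ on $\overline\dom$. The exponents are known, and
\begin{equation}\label{range}
m>1,\qquad \max(0,2-m)<q<\frac{m+1}{2}.
\end{equation}
This is the porous medium equation with absorption, for whose theory and applications we refer to \cite{V}. It degenerates where $u=0$, and for $q<1$ the absorption term also fails to be Lipschitz there.

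The inverse problem is to find the coefficients from the boundary values and boundary fluxes of solutions. Its model is Calder\'on's problem \cite{Ca} for $\nabla\cdot(\gamma\nabla V)=0$, where uniqueness is due to Sylvester and Uhlmann \cite{SU} for $n\geq3$ and to Nachman \cite{Na} for $n=2$. For \eqref{eq} with $\lambda=0$ and $T=\infty$, uniqueness was proved by C\^arstea, Ghosh, and Nakamura \cite{CGN}. C\^arstea, Ghosh, and Uhlmann \cite{CGU} then treated finite $T$, absorption with $m^{-1}<q<\sqrt m$, and, when $\gamma=1$, partial data. Their range of exponents is contained in \eqref{range}, because $2-m<m^{-1}$ and $\sqrt m<(m+1)/2$.

The proof in \cite{CGU} expands a weighted time integral of $u^m$ for large boundary data, with the help of a general comparison principle and $W^{2,p}$ estimates. It then obtains $\gamma$ from \cite{SU,Na}, and $\epsilon,\lambda$ from the density of products of two solutions \cite{SU,Bu}. For partial data it extends the linearized local Calder\'on theorem of \cite{DKSU} to $L^1$ weights, by means of the Segal--Bargmann transform and Runge approximation. Further density theorems of this kind are now available \cite{ST,CFKU}. Time-integral transforms have also been used for nonlocal equations \cite{Li,LZ}, and some doubly nonlinear equations without absorption have been treated by separation of variables \cite{CG}. We know of no other proof of the theorems of \cite{CGU}.

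Here we prove these theorems without any of the results just listed. The facts we need about the operator $L=\nabla\cdot\gamma\nabla$ are classical: smooth solvability of the Dirichlet problem, the Green function, the strong maximum principle, and unique continuation. We use the last of these in the following form (see \cite[Section 17.2]{H}).
\begin{itemize}
\item[(UC)] Let $K\subset\dom$ be finite, so that $\dom\setminus K$ is connected. If $w\in C^\infty(\overline\dom\setminus K)$ solves $Lw=0$ in $\dom\setminus K$, and $w=\pr_\nu w=0$ on a nonempty open subset of $\pr\dom$, then $w=0$ in $\dom\setminus K$.
\end{itemize}

\subsection{Weak solutions}

We keep the definitions of \cite{CGU}. Call $\phi\in C(\overline{S_T})$ \emph{admissible} if $\phi\geq0$, $\phi|_{t=0}=0$, and $\phi^m$ is Lipschitz. A \emph{test function} is a $\psi\in H^1(Q_T)$ with $\psi|_{t=T}=0$. For such $\psi$ put
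\begin{equation}\label{B}
B(u,\psi)=\int_{Q_T}\left(\gamma\nabla u^m\cdot\nabla\psi+\lambda u^q\psi-\epsilon u\,\pr_t\psi\right)\dd t\dd x.
\end{equation}

\begin{dfn}\label{def-sol}
A nonnegative $u\in L^\infty(Q_T)$ is a weak solution of \eqref{eq} if $u^m\in L^2((0,T);H^1(\dom))$, the trace of $u^m$ on $S_T$ is $\phi^m$, and $B(u,\psi)=0$ for every test function $\psi$ that vanishes on $S_T$.
\end{dfn}

The flux $\Lambda(\phi)=\gamma\pr_\nu u^m|_{S_T}$ of a weak solution acts on traces of test functions by
\begin{equation}
\la\Lambda(\phi),\psi|_{S_T}\ra=B(u,\psi).
\end{equation}
Each admissible $\phi$ has exactly one weak solution \cite[Theorem 1]{CGU}. We mention this only to justify the notation $\Lambda(\phi)$. Our proofs use nothing about $u$ beyond Definition \ref{def-sol}, and the hypotheses below may be read as saying that the two equations have some weak solutions with boundary value $\phi$ and equal fluxes.

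\subsection{Main results}

Let $(\epsilon_j,\gamma_j,\lambda_j)$, $j=1,2$, be two triples of coefficients as above, with Dirichlet-to-Neumann maps $\Lambda_j$, and assume \eqref{range}.

\begin{thm}\label{thm-full}
If $\Lambda_1(\phi)=\Lambda_2(\phi)$ for every admissible $\phi$, then $\gamma_1=\gamma_2$, $\epsilon_1=\epsilon_2$, and $\lambda_1=\lambda_2$.
\end{thm}

\begin{thm}\label{thm-partial}
Let $\sig\subset\pr\dom$ be open and nonempty, and suppose that
\begin{equation}\label{hyp}
\la\Lambda_1(\phi),\eta\ra=\la\Lambda_2(\phi),\eta\ra,\qquad\eta\in C_0^\infty([0,T)\times\sig),
\end{equation}
for every admissible $\phi$ supported in $[0,T]\times\sig$. If $\gamma_1=\gamma_2$, then $\epsilon_1=\epsilon_2$ and $\lambda_1=\lambda_2$.
\end{thm}

These statements contain Theorems 2 and 3 of \cite{CGU}, the latter being the case $\gamma_1=\gamma_2=1$. One may also restrict the hypotheses to data that vanish near $t=T$. Indeed, weak solutions and their fluxes restrict to $(0,T/2)$, as one sees by extending test functions by zero. The proofs can be run on that interval, with the data cut off afterwards.

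The idea is as follows. Let $V_g$ be the solution of $LV_g=0$ with boundary value $g\geq0$. If we raise the boundary value of $u$ quickly to $hg^{1/m}$, with $h$ large, and hold it there, then $u$ is close to the time-independent function $hV_g^{1/m}$. We prove this in section \ref{forward} with two test functions. A third one shows that the data determine
\begin{equation}\label{three}
E(g)=\int_\dom\gamma|\nabla V_g|^2\dd x,\quad
M(g)=\int_\dom\epsilon V_g^{1+\frac1m}\dd x,\quad
A(g)=\int_\dom\lambda V_g^{1+\frac qm}\dd x.
\end{equation}
Integrals like $M$ and $A$ appear already in \cite{CGN,CGU}, from which we take the use of large data. In \cite{CGU} they are linearized once, which leaves products of two solutions. The main simplification is to keep the whole Taylor series. The exponents are not integers, so no Taylor coefficient vanishes, and we may test against an algebra of functions. In section \ref{full} this gives a map of $\overline\dom$ that matches $\gamma_1$-harmonic with $\gamma_2$-harmonic functions, and this map has to be the identity. Once $\gamma$ is known, the Stone--Weierstrass theorem gives $\epsilon$ and $\lambda$. Section \ref{partial} does the same for partial data.

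Several ingredients come from elsewhere. The convexity argument in Lemma \ref{lem-upper} is that of Alt and Luckhaus \cite{AL}. Lemma \ref{lem-moments} is a form of higher order linearization \cite{FO,LLLS}, which was applied to fractional powers in \cite{LLST}. Liimatainen and Salo \cite{LS} used the Stone--Weierstrass theorem in place of complex geometrical optics solutions, with algebras that come from a complex structure. Lemma \ref{lem-jets} is the Lax--Malgrange duality argument for Runge approximation. Identifying points by the values of harmonic functions, and showing that the resulting map is smooth and conformal, is the Poisson embedding method of Lassas, Liimatainen, and Salo \cite{LLS}; see \cite{Fu} for the conformality of harmonic morphisms and \cite{CLLT} for a version with quotients of solutions. In our setting the moments produce this map globally, with no continuation argument.

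\section{The forward problem}\label{forward}

For real $g\in C^\infty(\pr\dom)$, let $V_g\in C^\infty(\overline\dom)$ solve $LV_g=0$, $V_g|_{\pr\dom}=g$. In this section we fix $g\geq0$, $g\not\equiv0$, and write $V=V_g$, so that $V>0$ in $\dom$. For $h\geq1$ set
\begin{equation}
\theta_h(t)=\left(\min(1,h^mt)\right)^m,\qquad \phi_h=h(\theta_hg)^{\frac1m},\qquad U=hV^{\frac1m}.
\end{equation}
Then $\phi_h$ is admissible. Let $u$ be a weak solution with this boundary value. We have
\begin{equation}\label{theta}
u^m(t,\cdot)-\theta_h(t)U^m\in H_0^1(\dom)\ \text{ for a.e. }t,\qquad h^m\int_0^T|1-\theta_h|\dd t\leq1.
\end{equation}
Constants will be independent of $h$. With $\kappa=\max(1,q)$, condition \eqref{range} gives
\begin{equation}\label{kappa}
\kappa<m,\qquad \max(0,2\kappa-m)<\min(1,q).
\end{equation}

\subsection{An upper bound}

\begin{lem}\label{lem-upper}
We have $u\leq U$ almost everywhere in $Q_T$.
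\end{lem}

\begin{proof}
Since $\theta_h\leq1$, the function $w=(u^m-U^m)_+$ lies in $L^2((0,T);H_0^1(\dom))$. Extend $u$ and $w$ by zero to $t\notin(0,T)$. For $0<\tau<T$,
\[
\psi_\tau(t)=\frac1\tau\int_t^{t+\tau}w(t')\dd t'
\]
is a nonnegative test function that vanishes on $S_T$. For fixed $x$, the function $b(z)=\int_0^z(r^m-U^m(x))_+\dd r$ is convex and nonnegative on $[0,\infty)$, with $b(0)=0$ and $b'(u)=w$. Hence
\begin{multline*}
-\tau\int_0^Tu\,\pr_t\psi_\tau\dd t=\int_0^T\left(u(t)-u(t-\tau)\right)w(t)\dd t\\
\geq\int_0^T\left(b(u(t))-b(u(t-\tau))\right)\dd t=\int_{T-\tau}^Tb(u(t))\dd t\geq0.
\end{multline*}
The absorption term in $B(u,\psi_\tau)=0$ is nonnegative as well. As $LU^m=0$, it follows that
\[
\int_{Q_T}\gamma\nabla(u^m-U^m)\cdot\nabla\psi_\tau\dd t\dd x=\int_{Q_T}\gamma\nabla u^m\cdot\nabla\psi_\tau\dd t\dd x\leq0.
\]
When $\tau\to0$ we have $\nabla\psi_\tau\to\nabla w$ in $L^2(Q_T)$. Thus $\int_{Q_T}\gamma|\nabla w|^2\dd t\dd x\leq0$, and $w=0$.
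\end{proof}

\subsection{The distance to the upper bound}

\begin{lem}\label{lem-close}
For $p\in\{1,q\}$,
\begin{equation}
\int_{Q_T}(T-t)\,|U^p-u^p|\,V\dd t\dd x\leq Ch^{2\kappa-m}.
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ solve $-LZ=1$, $Z|_{\pr\dom}=0$. By \eqref{theta} and $LU^m=0$, for almost every $t$,
\[
\int_\dom(\theta_hU^m-u^m)\dd x=\int_\dom\gamma\nabla(\theta_hU^m-u^m)\cdot\nabla Z\dd x=-\int_\dom\gamma\nabla u^m\cdot\nabla Z\dd x.
\]
The equation $B(u,(T-t)Z)=0$ therefore reads
\[
\int_{Q_T}(T-t)(\theta_hU^m-u^m)\dd t\dd x=\int_{Q_T}\left(\epsilon u+(T-t)\lambda u^q\right)Z\dd t\dd x.
\]
The right side is $O(h^\kappa)$ by Lemma \ref{lem-upper}. Replacing $\theta_h$ by $1$ changes the left side by $O(1)$, by \eqref{theta}. So
\begin{equation}\label{deficit}
\int_{Q_T}(T-t)(U^m-u^m)\dd t\dd x\leq Ch^\kappa.
\end{equation}
Since $0\leq u/U\leq1$ and $p<m$, we have $1-(u/U)^p\leq1-(u/U)^m$. Multiplying by $U^pV$ gives
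\[
0\leq(U^p-u^p)V\leq h^{p-m}V^{\frac pm}(U^m-u^m).
\]
The lemma follows from \eqref{deficit} and $p\leq\kappa$.
\end{proof}

\section{The inverse problem with full data}\label{full}

The first two subsections serve for both theorems. In them we assume only \eqref{hyp}, for some nonempty open $\sig\subset\pr\dom$, and we allow $\gamma_1\neq\gamma_2$. An index $j$, as in $L_j$, $V_{j,g}$, or $E_j$, refers to the $j$-th triple of coefficients.

\subsection{Asymptotic expansion in $h$}

\begin{lem}\label{lem-expansion}
For every nonnegative $g\in C_0^\infty(\sig)$, the quantities \eqref{three} satisfy
\[
E_1(g)=E_2(g),\qquad M_1(g)=M_2(g),\qquad A_1(g)=A_2(g).
\]
\end{lem}

\begin{proof}
We may assume $g\not\equiv0$. Consider either triple, with the notation of section \ref{forward}, and let $\chi\in C_0^\infty([0,T))$. By \eqref{theta} and $LV=0$ we have $\int_\dom\gamma\nabla u^m\cdot\nabla V\dd x=h^m\theta_hE(g)$. The test function $\chi V$ thus gives
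\[
\la\Lambda(\phi_h),\chi g\ra=h^mE(g)\int_0^T\theta_h\chi\dd t+\int_{Q_T}(\lambda\chi u^q-\epsilon\chi'u)V\dd t\dd x.
\]
Replace $\theta_h$ by $1$ and $u$ by $U$. Since $|\chi|+|\chi'|\leq C(T-t)$, the errors are controlled by \eqref{theta} and Lemma \ref{lem-close}, and
\begin{multline}\label{expansion}
\la\Lambda(\phi_h),\chi g\ra=\left(h^mE(g)+h^qA(g)\right)\int_0^T\chi\dd t\\+h\chi(0)M(g)+O(1+h^{2\kappa-m}).
\end{multline}
The left side is the same for both triples. By \eqref{kappa}, the remainder is both $o(h)$ and $o(h^q)$ as $h\to\infty$. A choice of $\chi$ with $\chi(0)=1$ and $\int\chi=0$ determines $M(g)$. A choice with $\chi(0)=0$ and $\int\chi=1$ determines $E(g)$, and then $A(g)$.
\end{proof}

\subsection{Moments and separation of points}

Fix a nonnegative $g_0\in C_0^\infty(\sig)$, $g_0\not\equiv0$, and let $\sig_0=\{g_0>0\}$. For $g\in C_0^\infty(\sig_0)$, of any sign, define on $\dom$
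\[
R_{j,g}=V_{j,g}/V_{j,g_0}.
\]
This function is continuous and depends linearly on $g$. We have $|g|\leq C_gg_0$ for some $C_g>0$, so $|R_{j,g}|\leq C_g$ by the maximum principle.

\begin{lem}\label{lem-moments}
Let $(a_1,a_2,s)$ be either $(\epsilon_1,\epsilon_2,1+\frac1m)$ or $(\lambda_1,\lambda_2,1+\frac qm)$. Then for all $g\in C_0^\infty(\sig_0)$ and $z\in\C$,
\begin{equation}\label{moments}
\int_\dom a_1V_{1,g_0}^s\,e^{zR_{1,g}}\dd x=\int_\dom a_2V_{2,g_0}^s\,e^{zR_{2,g}}\dd x.
\end{equation}
\end{lem}

\begin{proof}
For real $r$ with $|r|<1/C_g$ we have $g_0+rg\geq0$, and the uniformly convergent binomial series for $(1+rR_{j,g})^s$ gives
\[
\int_\dom a_jV_{j,g_0+rg}^s\dd x=\sum_{k=0}^\infty\binom skr^k\int_\dom a_jV_{j,g_0}^sR_{j,g}^k\dd x.
\]
By Lemma \ref{lem-expansion} the left side does not depend on $j$. Since $1<s<2$, no $\binom sk$ is zero, so none of the integrals on the right depends on $j$. Multiply the $k$-th integral by $z^k/k!$ and sum.
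\end{proof}

The next lemma concerns a single operator $L$. It says that the equation is the only linear relation among the derivatives up to order two of the functions $V_g$ at finitely many points.

\begin{lem}\label{lem-jets}
Let $\mu$ be a distribution of order at most two, supported in a finite set $K\subset\dom$, with $\la\mu,V_g\ra=0$ for all $g\in C_0^\infty(\sig_0)$. Then $\mu=\sum_{y\in K}c_yL\delta_y$ for some constants $c_y$. In particular, $\mu=0$ if its order is at most one.
\end{lem}

\begin{proof}
Let $w$ solve $Lw=\mu$, $w|_{\pr\dom}=0$. It is a finite linear combination of Green functions and their derivatives with respect to the pole, and is smooth on $\overline\dom\setminus K$. By Green's formula,
\[
0=\la\mu,V_g\ra=\int_{\pr\dom}\gamma g\,\pr_\nu w\dd S,\qquad g\in C_0^\infty(\sig_0).
\]
So $w=\pr_\nu w=0$ on $\sig_0$, and by (UC) $w$ is supported in $K$. It is then a finite linear combination of the $\delta_y$, $y\in K$, and their derivatives. The operator $L$, whose principal part is $\gamma\Delta$, raises the order of a nonzero distribution supported at a point by exactly two. Hence $w$ has order zero, and $w=0$ if $\mu$ has order at most one.
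\end{proof}

\subsection{Uniqueness for $\gamma$}

We now assume the hypothesis of Theorem \ref{thm-full} and take $\sig=\pr\dom$, $g_0=1$. Then $V_{j,g_0}=1$, and \eqref{moments} becomes
\begin{equation}\label{moments-full}
\int_\dom a_1e^{zV_{1,g}}\dd x=\int_\dom a_2e^{zV_{2,g}}\dd x,\qquad g\in C^\infty(\pr\dom),\ z\in\C.
\end{equation}
For each $j$ the functions $V_{j,g}$ separate the points of $\overline\dom$. For two interior points this is Lemma \ref{lem-jets} with $\mu=\delta_x-\delta_y$. For $x\in\pr\dom$ take $g_x(y)=|y-x|^2$; by the strong maximum principle, $x$ is the only zero of $V_{j,g_x}$ in $\overline\dom$.

One could deduce $\gamma_1=\gamma_2$ from $E_1=E_2$ by polarizing and quoting \cite{SU,Na}. The following three steps replace those theorems.

\medskip\noindent\emph{Step 1. There is a homeomorphism $F$ of $\overline\dom$, equal to the identity on $\pr\dom$, such that}
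\begin{equation}\label{F}
V_{1,g}=V_{2,g}\circ F,\qquad g\in C^\infty(\pr\dom).
\end{equation}
Given $g_1,\dots,g_N\in C^\infty(\pr\dom)$, let $\Phi_j=(V_{j,g_1},\dots,V_{j,g_N}):\overline\dom\to\R^N$. Apply \eqref{moments-full} with $a_j=\epsilon_j$, $z=-i$, and $g=\sum_l\xi_lg_l$, $\xi\in\R^N$. It says that the images of the measures $\epsilon_j\dd x$ under $\Phi_j$ have the same Fourier transform, so they coincide. Since $\epsilon_j>0$, their supports are the compact sets $\Phi_j(\overline\dom)$. Thus $\Phi_1(\overline\dom)=\Phi_2(\overline\dom)$.

It follows that, for each $x\in\overline\dom$, any finitely many of the compact sets
\[
\{y\in\overline\dom:V_{2,g}(y)=V_{1,g}(x)\},\qquad g\in C^\infty(\pr\dom),
\]
have a common point. Hence all of them have a common point $F(x)$, which is unique by separation of points. The map $F$ has a closed graph and $\overline\dom$ is compact, so $F$ is continuous. Exchanging the indices produces its inverse. For $x\in\pr\dom$, the choice $g=g_x$ in \eqref{F} gives $F(x)=x$. Consequently $F(\dom)=\dom$.

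\medskip\noindent\emph{Step 2. $F$ is a conformal diffeomorphism of $\dom$.}
Let $x\in\dom$. By Lemma \ref{lem-jets}, no nonzero vector is orthogonal to all the gradients $\nabla V_{2,g}(F(x))$. So we can choose $g_1,\dots,g_n$ for which $\Phi_2$ is a diffeomorphism near $F(x)$. Near $x$ we then have $F=\Phi_2^{-1}\circ\Phi_1$. Thus $F$ is smooth in $\dom$, and by symmetry so is $F^{-1}$.

The distribution $\varphi\mapsto L_1(\varphi\circ F)(x)$ has order at most two and is supported at $F(x)$. By \eqref{F} it annihilates every $V_{2,g}$. Lemma \ref{lem-jets} gives a number $c(x)$ such that
\begin{equation}\label{intertwine}
L_1(\varphi\circ F)(x)=c(x)\,(L_2\varphi)(F(x)),\qquad\varphi\in C^\infty(\dom).
\end{equation}
Comparing the coefficients of the second derivatives of $\varphi$, we find $\gamma_1DF\,DF^{\top}=c\,(\gamma_2\circ F)I$. Hence $DF\,DF^{\top}=\rho^2I$, where $\rho=|\det DF|^{1/n}$.

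\medskip\noindent\emph{Step 3. $F$ is the identity and $\gamma_1=\gamma_2$.}
We use a familiar comparison of energy and volume. A change of variables gives $\int_\dom\rho^n\dd x=|\dom|$. As $n\geq2$, H\"older's inequality gives $\int_\dom\rho^2\dd x\leq|\dom|$. In the Hilbert--Schmidt norm $|DF|^2=n\rho^2$, so $G(x)=F(x)-x$ lies in $H^1(\dom;\R^n)$. It is also continuous on $\overline\dom$ and zero on $\pr\dom$, whence $\int_\dom\nabla\cdot G\dd x=0$. Therefore
\[
n|\dom|\geq\int_\dom|DF|^2\dd x=\int_\dom|I+DG|^2\dd x=n|\dom|+\int_\dom|DG|^2\dd x,
\]
and $G=0$.

Now \eqref{intertwine} reads $L_1=cL_2$, that is, $\gamma_1=c\gamma_2$ and $\nabla\gamma_1=c\nabla\gamma_2$. So $c$ is constant. Since $V_{1,g}=V_{2,g}$, we have $E_1(g)=cE_2(g)$. Lemma \ref{lem-expansion}, with a nonconstant $g\geq0$, gives $c=1$.

\subsection{Uniqueness for $\epsilon$ and $\lambda$}

We may now write $V_g$ for $V_{1,g}=V_{2,g}$. By \eqref{moments-full}, both $\epsilon_1-\epsilon_2$ and $\lambda_1-\lambda_2$ are orthogonal in $L^2(\dom)$ to the linear span of the functions $e^{V_g}$. This span is an algebra, because $e^{V_g}e^{V_{g'}}=e^{V_{g+g'}}$. It contains the constants and separates the points of $\overline\dom$, so it is dense in $C(\overline\dom)$ by the Stone--Weierstrass theorem. Both differences therefore vanish, and Theorem \ref{thm-full} is proved.\qed

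\section{The inverse problem with partial data}\label{partial}

Assume the hypotheses of Theorem \ref{thm-partial}. Since $\gamma_1=\gamma_2$, we drop the index $j$ from $V_{j,g}$ and $R_{j,g}$. Let $g_0$, $\sig_0$, and $(a_1,a_2,s)$ be as in Lemma \ref{lem-moments}, and put $f=a_1-a_2$. That lemma gives
\begin{equation}\label{orth}
\int_\dom V_{g_0}^s\,fP\dd x=0,\qquad P\in\mathcal A:=\operatorname{span}_\R\{e^{R_g}:g\in C_0^\infty(\sig_0)\}.
\end{equation}
The space $\mathcal A$ is an algebra of bounded continuous functions on $\dom$, and it contains the constants. It also separates points. Indeed, if $R_g(x)=R_g(y)$ for all $g$, then Lemma \ref{lem-jets} shows that $\delta_x/V_{g_0}(x)-\delta_y/V_{g_0}(y)=0$, so $x=y$.

Applying the Stone--Weierstrass theorem on an increasing sequence of compact sets that exhausts $\dom$, we find $P_k\in\mathcal A$ with $P_k\to f$ pointwise in $\dom$. Each $P_k$ is bounded, so $\arctan P_k$ is a uniform limit on $\dom$ of polynomials in $P_k$. Hence \eqref{orth} also holds with $\arctan P_k$ in place of $P$. By dominated convergence,
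\[
\int_\dom V_{g_0}^s\,f\arctan f\dd x=0.
\]
The integrand is continuous, nonnegative, and positive wherever $f\neq0$ in $\dom$. So $f=0$ for both choices of $(a_1,a_2,s)$, which proves Theorem \ref{thm-partial}.\qed

\end{document}
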